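# Cluster based inference for extremes of imperfectly observed time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimators of the extremal index and related cluster characteristics presuppose that clusters of extremes are seen in full and without error. We determine what can be learned when they are not. Suppose that each value of a regularly varying time series is recorded with probability $p$, independently or in Markovian runs, and that the cluster size has an exponential moment with base $\tau\ge1$. Over classes with stretched exponential mixing rates, the complete-data minimax rate for the extremal index is attainable if and only if $p\ge 1/(1+\tau)$. Below this threshold we find the exact minimax exponent. It does not depend on the typical length of the gaps, and an explicit blocks estimator attains it. In contrast, periodic gaps make the extremal index unidentifiable, however rare they are, and measurement errors rule out every polynomial rate, however small they are. For geometrically mixing series and ordinary smooth errors, the logarithm of the minimax risk is of exact order $-\sqrt{\log n}$.

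## 1. Introduction

The damage done by a flood or a market crash depends on how many extreme values come together. The statistical theory of such clusters has been developed for complete and exact data. Real records have gaps and measurement errors, and in stochastic volatility models the series of interest is seen only through noise. We ask what can still be learned about extremal clusters in these situations, and at what rate.

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary $\mathbb R^d$-valued time series which is regularly varying with index $\alpha>0$. Its tail process $Y$ is the limit in law of $X/u$ given $\|X_0\|>u$, and $\Theta=Y/\|Y_0\|$ is its spectral tail process (Basrak and Segers, 2009). The basic measure of clustering is
$$\theta=P\Big\{\sup_{t\ge1}\|Y_t\|\le1\Big\}.$$
Under the conditions used below, $\theta$ is the extremal index of $(\|X_t\|)$ (O'Brien, 1987). If $\sum_t\|\Theta_t\|^\alpha<\infty$, it equals $E[\sup_t\|\Theta_t\|^\alpha/\sum_t\|\Theta_t\|^\alpha]$ (Planinić and Soulier, 2018). Lower bounds for estimating $\theta$ therefore also restrict estimators of the law of $\Theta$.

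Drees, Janßen and Neblung (2021) estimate this law by a projection which re-weights all values in a growing window around each exceedance. Blocks estimators also need whole windows (Hsing, 1991; Drees and Rootzén, 2010; Cissokho and Kulik, 2021). If values are recorded independently with probability $p<1$, only a fraction $p^r$ of the windows of length $r$ is complete. A probability at a fixed lag, $P\{\Theta_i\in A\}$, can still be estimated from complete pairs. Characteristics of the whole cluster are harder, because a cluster may be missed altogether.

The effect of gaps and subsampling on extremes has been studied by Weissman and Cohen (1995), Robinson and Tawn (2000), Hall and Hüsler (2006), Mladenović and Piterbarg (2006) and Hall and Scotto (2008). These papers mainly derive the extremes of the incomplete series from those of the complete one. Raillard, Ailliot and Yao (2014) and Thannheimer and Oesting (2025) fit parametric dependence models to incomplete data, and Yue et al. (2026) consider extreme value inference under measurement error. To our knowledge, no optimal rates are known for recovering the clustering of the complete series nonparametrically. We find three regimes.

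- **Random gaps** do not affect the rate as long as $p\ge1/(1+\tau)$, where $\tau$ describes the tail of the cluster size. Below this threshold the rate is polynomial with an explicit exponent (Theorem 2.2).
- **Periodic gaps** destroy identifiability (Theorem 2.3 (i)).
- **Measurement errors** allow no polynomial rate (Theorem 2.3 (ii)).

The closest earlier results come from outside extreme value theory. Counting clusters resembles counting the classes in a population from a subsample (Goodman, 1949), and also lossy population recovery. Moitra and Saks (2013) brought complex analysis to the latter problem. Polyanskiy, Suresh and Wu (2017) and Polyanskiy and Wu (2019) found the optimal exponent $\frac12\min\{1,p/(1-p)\}$ in these two problems, for independent erasures and with estimators defined by linear programs; see also De, O'Donnell and Servedio (2020). Their exponent is the case $\tau=1$ of (1.4) below, and we borrow their idea of building least favorable pairs from bounded analytic functions. We add the exponent for $\tau>1$, explicit estimators which allow for dependent and informative gaps, and the minimax theory for stationary time series, including the case of measurement errors.

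We now construct the estimator. Put $M_t=1$ if $X_t$ is recorded and $M_t=0$ otherwise, so that the data are $(M_t,M_tX_t)_{1\le t\le n}$. We allow whole stretches to be lost at once. Fix $p\in(0,1]$ and write $q=1-p$.

**(G)** There is a random partition $\Pi$ of $\{1,\dots,n\}$ into intervals $I_1<I_2<\cdots$ such that $M_t$ has a constant value $M(I_j)$ on $I_j$, and
$$\pi_j:=P\big(M(I_j)=1\mid X,\Pi,M(I_1),\dots,M(I_{j-1})\big)\ge p .$$
The partition and the weights $W_j:=M(I_j)/\pi_j$ are available to the statistician. For some $c_G>0$ and all $r$, the probability that some interval has more than $r$ points is at most $ne^{-c_Gr}$.

Fix a threshold $u$ and a measurable function $\phi:\mathbb R^d\to[0,1]$ which equals 1 on the closed unit ball. For $T\subset\{1,\dots,n\}$ let
$$F(T)=\prod_{t\in T}\phi(X_t/u),\qquad N(T)=\#\{t\in T:\|X_t\|>u\}.$$
If $\phi$ is the indicator of the unit ball, then $1-F(T)$ indicates an exceedance in $T$. For general $\phi$, sums of $1-F(T)$ over blocks estimate the Laplace functional of the clusters, which determines the limiting point process of exceedances (Davis and Hsing, 1995).

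With $g_j=1-F(T\cap I_j)$, define the polynomials
$$f_T(z)=\prod_j\big(1-(1-z)g_j\big),\qquad \hat f_T(z)=\prod_j\big(1-(1-z)W_jg_j\big).$$
Then $f_T(0)=F(T)$, and $\hat f_T$ can be computed from the data. For $\tau\ge1$ consider the complex discs
$$D_0=\{|z|\le\tau\},\qquad D_1=\{|z-q|\le R\},\qquad R=\sqrt{p(\tau-q)}.$$
We will see that $f_T$ is under control on $D_0$, and that $\hat f_T$ is an unbiased estimator with controlled variance on $D_1$. The origin lies in $D_1$ exactly if $p(1+\tau)\ge1$. Otherwise we extrapolate from $D_1$ to the origin, using a tuning parameter $k\ge1$ which should be of the order of the number of clusters.

If $p(1+\tau)\ge1$, put
$$\hat F(T)=\hat f_T(0).\tag{1.1}$$

If $\tau=1$ and $p<1/2$, let $\Lambda$ be Poisson with mean $\lambda=(p/q)\log k$, let $e_l$ be the $l$-th elementary symmetric polynomial, and put
$$\hat F(T)=1+\sum_{l\ge1}(-1)^l\,P\{\Lambda>l\}\,e_l(W_1g_1,W_2g_2,\dots).\tag{1.2}$$
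This is a weighted inclusion–exclusion formula cut off at a random order. Random truncation of a different series was used by Orlitsky, Suresh and Wu (2016).

If $\tau>1$ and $p(1+\tau)<1$, define $A_0,A_1>0$ and $h$ by
$$\cosh A_0=\frac{\tau^2+q^2-R^2}{2q\tau},\qquad \cosh A_1=\frac{\tau^2+R^2-q^2}{2R\tau},\qquad h(z)=\frac{\tau(z-z_0)}{\tau^2-z_0z},$$
where $z_0=\tau e^{-A_0}$. With $m=\lceil(\log k)/(2A_1)\rceil$, put
$$\hat F(T)=1-\frac1{2\pi i}\oint_{\partial D_1}\big(\hat f_T(z)-1\big)\Big(\frac{h(0)}{h(z)}\Big)^m\frac{dz}z.\tag{1.3}$$
This number is real by symmetry.

The accuracy of these estimators is governed by
$$\gamma=\gamma(p,\tau)=\begin{cases}1/2,& p(1+\tau)\ge1,\\ p/(2q),&\tau=1,\ p<1/2,\\ A_0/(2A_1),&\tau>1,\ p(1+\tau)<1.\end{cases}\tag{1.4}$$
In the last case, $2\gamma$ is the harmonic measure of $\partial D_1$ in $D_0\setminus D_1$, seen from the origin.

Section 2 states the results, with periodic gaps and measurement errors in Subsection 2.1. All proofs are in the Appendix. The letters $c,C$ denote positive constants which may change from line to line. They depend on the fixed parameters, but not on $n$ or on the particular time series.

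## 2. Asymptotics

Our first result compares $\hat F$ with $F$. It needs no assumption on the time series.

**Theorem 2.1.** *Assume (G). Let $T_1,\dots,T_K\subset\{1,\dots,n\}$, and suppose that each of these sets meets a common interval of $\Pi$ with at most $J$ of them, itself included. Put $V=\sum_{l}\tau^{N(T_l)}\mathbb 1_{\{N(T_l)>0\}}$. Then, for all $k\ge1$,*
$$E\bigg[\Big(\sum_{l=1}^K\big(\hat F(T_l)-F(T_l)\big)\Big)^2\,\Big|\,X,\Pi\bigg]\le C\,k^{-2\gamma}\,V(V+Jk),$$
*where $C$ depends only on $p$ and $\tau$.*

If $V$ is of order $k$ and $J$ is bounded, the gaps thus add a relative error of order $k^{-\gamma}$ to any complete-data blocks statistic of this type. The proof does not use that the index set is time. It applies verbatim to arrays indexed by time and station, with a constant that does not depend on the number of stations.

To discuss optimality we fix $\alpha,b>0$, $a\in(0,1]$, $\rho\in(0,1)$, $\tau\ge1$ and $B\ge B_0$. Here $B_0$ depends only on $\tau$ and comes from Lemma A.3. Put
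$$\psi(r)=\exp(-br^a),\qquad v(u)=P\{\|X_0\|>u\},\qquad N_r=N(\{1,\dots,r\}).$$
Let $\beta_r$ be the $\beta$-mixing coefficient between $(X_t)_{t\le0}$ and $(X_t)_{t>r}$. The class $\mathcal P$ consists of all stationary series which satisfy the following conditions for all $u\ge1$ and $r\in\mathbb N$.

**(RV)** $X$ is regularly varying with index $\alpha$, and $|u^\alpha v(u)-c_X|\le Bu^{-\alpha\rho}$ for some $c_X\in[1/B,B]$.

**(MX)** $\beta_r\le B\psi(r)$.

**(CS)** $E[N_r^2\tau^{N_r}]\le Bru^{-\alpha}$ whenever $r\le u^\alpha$.

**(BI)** $\big|P\big(\max_{1\le t\le r}\|X_t\|\le u\,\big|\,\|X_0\|>u\big)-\theta\big|\le B\big(u^{-\alpha\rho}+ru^{-\alpha}+\psi(r)\big)$.

For $\tau=1$, (CS) is the usual bound on the second moment of the cluster size. Condition (BI) bounds the bias due to the threshold, to independent clusters in the same window, and to clusters longer than the window.

Put
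$$\kappa=\frac{\rho\gamma}{\rho+\gamma},\qquad k=n^{\rho/(\rho+\gamma)},\qquad u=(n/k)^{1/\alpha},\qquad r=\lceil(\log n)^{2/a}\rceil .$$
Let $T_l=\{(l-1)r+1,\dots,lr\}$ and $K=\lfloor n/r\rfloor-1$, and take for $\phi$ the indicator of the unit ball. We estimate $\theta$ by
$$\hat\theta_n=\frac{\sum_{l=1}^K\big(\hat F(T_l)-\hat F(T_l\cup T_{l+1})\big)}{\sum_jW_j\,N(I_j\cap[1,Kr])},$$
truncated to $[0,1]$, and equal to 0 if the denominator vanishes. For a given observation scheme, let
$$\mathcal R_n=\inf_{\tilde\theta}\ \sup_{X\in\mathcal P}E|\tilde\theta-\theta|,$$
where the infimum runs over all estimators, including randomized ones.

For the lower bound we only need that the proportion of recorded values rarely exceeds $p$.

**(LD)** $(M_t)_{t\in\mathbb Z}$ is stationary and independent of $X$. For every $p'>p$ there is $c'>0$ such that $P\{M_1+\dots+M_L>p'L\}\le e^{-c'L}$ for all large $L$.

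**Theorem 2.2.**

*(i) Under (G), $\sup_{X\in\mathcal P}E|\hat\theta_n-\theta|=O(n^{-\kappa})$.*

*(ii) For complete data, and hence whenever $M$ is independent of $X$, we have $\mathcal R_n\ge c\,n^{-\rho/(2\rho+1)}$.*

*(iii) If $a<1$ and (LD) holds, then $\mathcal R_n\ge n^{-\kappa-o(1)}$.*

*Consequently, if $a<1$ and both (G) and (LD) hold, then*
$$\lim_{n\to\infty}\frac{-\log\mathcal R_n}{\log n}=\frac{\rho\,\gamma(p,\tau)}{\rho+\gamma(p,\tau)},$$
*and $\mathcal R_n$ has the same order as for complete data if and only if $p\ge1/(1+\tau)$.*

The complete-data rate is the one known from tail index estimation (Hall and Welsh, 1984). Some values of $\gamma$ are as follows.

| $p$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|
| $\tau=1$ | 0.056 | 0.125 | 0.214 | 0.333 | 0.5 |
| $\tau=2$ | 0.244 | 0.345 | 0.458 | 0.5 | 0.5 |

**Example 2.1 (gaps in runs).** Let $M$ be a stationary two-state Markov chain, independent of $X$, with mean $p$ and lag-one correlation $\xi\in[0,1)$. This chain keeps its value with probability $\xi$, and otherwise redraws it from the Bernoulli($p$) law. Let $\Pi$ be the partition generated by the redrawing times. Given $\Pi$, the values $M(I_j)$ are i.i.d. Bernoulli($p$). This is a divide-and-color representation in the sense of Häggström (2001).

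The statistician can simulate $\Pi$ given $M$. Cut between $t$ and $t+1$ whenever $M_t\ne M_{t+1}$. If $M_t=M_{t+1}$, cut independently with probability $(1-\xi)p_*/(\xi+(1-\xi)p_*)$, where $p_*=p$ if $M_t=1$ and $p_*=q$ otherwise. An interval with more than $r$ points occurs with probability at most $n\xi^r$, so (G) holds. Condition (LD) is the standard large deviation bound for finite ergodic chains. Hence the minimax exponent does not depend on $\xi$.

**Example 2.2 (informative gaps).** Suppose that $X_t$ is recorded with a probability $\pi_t\ge p$ which is a known function of $X_t$ and of the past record. A gauge which is more likely to fail during a storm is of this kind. Then (G) holds with intervals of length one, since $\pi_t$ is needed only when $M_t=1$.

**Remark 2.1.** The threshold is visible in a single block. For independent gaps, the indicator $\phi$ and $N(T)\ge1$, the unbiased estimator $\hat f_T(0)$ has conditional variance $(q/p)^{N(T)}$. Condition (CS) controls this variance exactly when $q/p\le\tau$. Theorem 2.2 (iii) shows that for $q/p>\tau$ no other estimator avoids a loss.

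**Remark 2.2.** We treat the gap mechanism as known, and the tuning of $\hat\theta_n$ depends on the class. Below the threshold, the bounds match only up to a factor $n^{o(1)}$. For geometric mixing ($a=1$) we do not obtain the exact exponent. In that case part (i) still applies, and independent gaps give $\mathcal R_n\ge n^{-C/\log(1/p)}$ for large $n$, with $C$ not depending on $p\in(0,1)$; see Subsection A.3. So the complete-data rate is again lost for small $p$.

### 2.1. Periodic gaps and measurement errors

If a stationary mask $M$ is independent of $X$ and has arbitrarily long complete stretches with positive probability, then the law of the record determines all finite-dimensional distributions of $X$. The first part of the next theorem shows that this condition cannot be dropped, even for $\theta$ alone.

In the second part we observe $\tilde X_t=\epsilon_tX_t$ for $1\le t\le n$. The $\epsilon_t>0$ are i.i.d. with known law and independent of $X$, and the target is still the extremal index of $X$.

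**Theorem 2.3.**

*(i) Let $M$ be independent of $X$, and suppose that for some $L\ge2$ almost surely no $L$ consecutive values are recorded. Then there are two members of $\mathcal P$ with different extremal indices for which $(M_t,M_tX_t)_{t\in\mathbb Z}$ has the same law.*

*(ii) If $\log\epsilon_0$ has a density of bounded variation, then for large $n$*
$$\mathcal R_n\ge\exp\big(-C\sqrt{\log n}\big).$$
*If, in addition, $a=1$ and $|Ee^{iy\log\epsilon_0}|\ge c(1+|y|)^{-s}$ for some $s>0$ and all $y\in\mathbb R$, then for large $n$ also*
$$\mathcal R_n\le\exp\big(-c\sqrt{\log n}\big).$$

Both lower bounds hold for all values of the parameters, so they persist under geometric mixing and exponential moments of the cluster size. Uniform and Pareto errors satisfy all assumptions of part (ii).

The lower bound in (ii) also covers stochastic volatility models with Gaussian or Student innovations, because the signs of the returns carry no information. Over $\mathcal P$, the extremal index of the volatility therefore cannot be estimated from the returns at any polynomial rate.

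## Appendix A: Proofs

### A.1. Proof of Theorem 2.1

**Lemma A.1.** *Let $\tau>1$ and $p(1+\tau)<1$. Then $D_1$ lies in the interior of $D_0$, contains $1$ and $z_0$ in its interior, and does not contain $0$. Moreover,*
$$|h|=1\text{ on }\partial D_0,\qquad |h|=e^{-A_1}\text{ on }\partial D_1,\qquad |h(0)|=e^{-A_0}.$$
*On the set $\{\tau\ge1,\ p(1+\tau)<1\}$, the function $\gamma$ is continuous and smaller than $1/2$.*

*Proof.* We have $p<R<\tau-q$ and $q^2-R^2=q-p\tau>0$. This gives the position of $D_1$ relative to $D_0$, $1$ and $0$, and shows that $A_0$ and $A_1$ are well defined.

The definition of $A_0$ yields $(z_0-q)(\tau^2/z_0-q)=R^2$. So $z_0$ and $\tau^2/z_0$ are symmetric with respect to both circles. The second point lies outside $D_0$, and hence $z_0$ lies inside $D_1$. Therefore $h$ maps $D_0$ onto the unit disc and $D_1$ onto a concentric disc.

For two circles with radii $r_0,r_1$ and centers at distance $\delta$, the inversive distance $|r_0^2+r_1^2-\delta^2|/(2r_0r_1)$ is Möbius invariant. So the concentric disc has radius $e^{-A_1}$. Clearly $|h(0)|=z_0/\tau=e^{-A_0}$, and $0\notin D_1$ gives $A_0<A_1$.

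Finally,
$$\cosh A_0-1=\frac{(\tau-q)(\tau-1)}{2q\tau},\qquad \cosh A_1-1=\frac{(\tau-q-R)(\tau+q-R)}{2R\tau}.$$
As $\tau\downarrow1$, these expressions are equivalent to $(\tau-1)p/(2q)$ and $(\tau-1)q/(2p)$, locally uniformly in $p$. Hence $A_0/A_1\to p/q$. ∎

**Lemma A.2.** *There is a complex measure $\sigma$ on $D_1$, depending only on $p,\tau,k$, such that $\hat F(T)=1+\int(\hat f_T-1)\,d\sigma$. Its total variation satisfies $\|\sigma\|\le Ck^{1/2-\gamma}$, and for every polynomial $g$ with $g(1)=0$,*
$$\Big|\int g\,d\sigma-g(0)\Big|\le k^{-\gamma}\max_{D_0}|g| .$$

*Proof.* For (1.1), take $\sigma=\delta_0$.

For (1.2), substitute $z=1-1/\zeta$. The lines $\operatorname{Re}\zeta=1/2$ and $\operatorname{Re}\zeta=1/(2p)$ are mapped into $\partial D_0$ and $\partial D_1$, and $\zeta=1$ is mapped to $0$. Put
$$\mathcal I(x)=\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}g(1-1/\zeta)\,\frac{e^{\lambda(\zeta-1)}}{\zeta(\zeta-1)}\,d\zeta,\qquad \int g\,d\sigma:=\mathcal I\Big(\frac1{2p}\Big).$$
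For $g(1-1/\zeta)=\zeta^{-l}$ and $x>1$, Laplace inversion gives
$$\mathcal I(x)=\int_0^\lambda e^{-y}\frac{y^l}{l!}\,dy=P\{\Lambda>l\}.$$
Since $\hat f_T(1-1/\zeta)-1=\sum_{l\ge1}(-1)^le_l\zeta^{-l}$, this reproduces (1.2). Furthermore,
$$\|\sigma\|\le Ce^{\lambda(1/(2p)-1)}=Ck^{1/2-\gamma}.$$
By the residue theorem, $\mathcal I(1/(2p))-\mathcal I(1/2)=g(0)$. Also $|\mathcal I(1/2)|\le e^{-\lambda/2}\max_{D_0}|g|$, and $e^{-\lambda/2}=k^{-\gamma}$.

For (1.3), put
$$\mathcal I(\Gamma)=\frac1{2\pi i}\oint_\Gamma g(z)\Big(\frac{h(0)}{h(z)}\Big)^m\frac{dz}z,\qquad \int g\,d\sigma:=-\mathcal I(\partial D_1).$$
The only possible pole between the two circles is $0$, so $\mathcal I(\partial D_0)-\mathcal I(\partial D_1)=g(0)$. By Lemma A.1,
$$|\mathcal I(\partial D_0)|\le e^{-mA_0}\max_{D_0}|g|,\qquad \|\sigma\|\le\frac R{q-R}\,e^{m(A_1-A_0)}.$$
The choice of $m$ gives the assertion. ∎

*Proof of Theorem 2.1.* All expectations in this proof are conditional on $(X,\Pi)$. By (G) and successive conditioning,
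$$E\prod_{j\in A}W_j=1\quad\text{for every set }A\text{ of indices}.\tag{A.1}$$
Hence $E\hat f_T=f_T$. Moreover, $\hat F(T)$ is affine in each $W_j$ and involves only those $j$ for which $I_j$ meets $T$. By (A.1), $\hat F(T)$ and $\hat F(T')$ are therefore uncorrelated if no interval meets both $T$ and $T'$.

If $N(T)=0$, then $\hat F(T)=F(T)=1$. In general, at most $N(T)$ of the numbers $g_j\in[0,1]$ are non-zero. For $z\in D_0$ we have $|1-g_j+g_jz|\le\tau$, so $|f_T|\le\tau^{N(T)}$ on $D_0$. Lemma A.2 with $g=f_T-1$ yields
$$|E\hat F(T)-F(T)|\le2k^{-\gamma}\tau^{N(T)}.$$

Now let $z\in D_1$. Given also $M(I_1),\dots,M(I_{j-1})$, the expectation of $|1-(1-z)W_jg_j|^2$ is at most
$$1-2g_j\operatorname{Re}(1-z)+g_j^2\,|1-z|^2/p .$$
This is convex in $g_j$. It equals $1$ at $g_j=0$, and it equals $q+|z-q|^2/p\le\tau$ at $g_j=1$. Successive conditioning gives $E|\hat f_T(z)|^2\le\tau^{N(T)}$. By Minkowski's inequality,
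$$\operatorname{Var}\hat F(T)\le4\|\sigma\|^2\tau^{N(T)}\le Ck^{1-2\gamma}\tau^{N(T)}.$$
So the sum in the theorem has bias at most $2k^{-\gamma}V$ and variance at most $CJk^{1-2\gamma}V$. ∎

### A.2. Proof of Theorem 2.2

*Proof of part (i).* All bounds are uniform over $\mathcal P$. Note that $k^{-\gamma}=u^{-\alpha\rho}=n^{-\kappa}$ and $ru^{-\alpha}=o(n^{-\kappa})$, while $\psi(r)$ decreases faster than every power of $n$. By (RV), $\mu:=Krv(u)$ is of exact order $k$.

Let $\hat U$ and $\hat N$ be the numerator and the denominator of $\hat\theta_n$, and put
$$U=\sum_{l=1}^KF(T_l)\big(1-F(T_{l+1})\big),\qquad N=N(\{1,\dots,Kr\}).$$
Distinguishing the cases $\hat N\ge\mu/2$ and $\hat N<\mu/2$, we obtain
$$|\hat\theta_n-\theta|\le\frac2\mu\big(|\hat U-\theta\mu|+|\hat N-\mu|\big).\tag{A.2}$$

We first consider the complete-data statistics. Clearly $EN=\mu$. By stationarity and (BI),
$$EU=K\sum_{j=r}^{2r-1}P\Big\{\|X_0\|>u,\ \max_{1\le t\le j}\|X_t\|\le u\Big\}=\mu\big(\theta+O(n^{-\kappa})\big).$$
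The summands of $U$ are indicators with mean at most $rv(u)$. Two of them have covariance at most $\beta_r$ if their indices differ by at least 3. Hence $\operatorname{Var}U\le5\mu+n^2\beta_r=O(k)$. Likewise, by (CS), $\operatorname{Var}N\le3KE[N_r^2]+n^2\beta_r=O(k)$.

Let $\Omega_n$ be the event that no interval of $\Pi$ has more than $r$ points. Its complement has probability $o(n^{-1})$. On $\Omega_n$, Theorem 2.1 applies with $J=5$ to both families $(T_l)$ and $(T_l\cup T_{l+1})$. In both cases $EV\le2Bk$ by (CS). Thus
$$E\big[|\hat U-U|\mathbb 1_{\Omega_n}\big]\le Ck^{-\gamma}\big(EV+\sqrt{k\,EV}\big)=O(k^{1-\gamma}).$$
By (A.1), the variables $W_j-1$ are conditionally uncorrelated, and their variances are at most $1/p$. On $\Omega_n$ each interval meets at most two blocks. Therefore
$$E\big[(\hat N-N)^2\mathbb 1_{\Omega_n}\big]\le(2/p)KE[N_r^2]=O(k).$$
Since $\gamma\le1/2$, inserting these bounds into (A.2) proves (i). ∎

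All lower bounds use the two-point inequality. If two members of $\mathcal P$ have extremal indices $\theta_0,\theta_1$, and the corresponding laws of the data have total variation distance at most $t$, then
$$\mathcal R_n\ge(1-t)\,|\theta_1-\theta_0|/2.\tag{A.3}$$
The two series will be non-negative mixed moving maxima processes. For $d>1$, multiply them by a fixed unit vector.

Fix $L\ge2$, $\eta\in[0,1)$, $u_*\ge1$ and two finite measures $\mu_0,\mu_1$ on the subsets of $\mathbb L=\{0,\dots,L-1\}$. A *storm* is a triple $(s,H,S)$ with $s\in\mathbb Z$, $H>1$ and $S\subset\mathbb L$. It takes the value $H$ on $s+S$, the value $\eta H$ on the rest of its window $s+\mathbb L$, and $0$ elsewhere.

Under hypothesis $i\in\{0,1\}$, the storms form a Poisson process. For each $s$, its intensity is
$$\alpha H^{-\alpha-1}dH\,\mu_0(dS)\ \text{ on }\{H\le u_*\},\qquad \alpha H^{-\alpha-1}dH\,\mu_i(dS)\ \text{ on }\{H>u_*\}.$$
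Let $X_t$ be the maximum of all storm values at time $t$ and of $Z_t$. Here the $Z_t$ are i.i.d. with distribution function $\exp(-x^{-\alpha})$ and independent of the storms.

Write $\bar\mu=\mu_0+\mu_1$. Put $n_\eta(S)=|S|$ if $\eta=0$, and $n_\eta(S)=L$ otherwise. Let
$$d_0=\big|\mu_1\{\emptyset\}-\mu_0\{\emptyset\}\big|,\qquad d_1=L\,\big|\|\mu_1\|-\|\mu_0\|\big|+\Big|\int|S|\,d(\mu_1-\mu_0)\Big| .$$

**Lemma A.3.** *There is $B_0=B_0(\tau)$ with the following property. If $B\ge B_0$ and*
$$L\|\bar\mu\|\le\psi(L),\qquad L\int n_\eta^2\,\tau^{n_\eta}d\bar\mu\le1,\qquad d_0+d_1\le u_*^{-\alpha\rho},\tag{A.4}$$
*then $X\in\mathcal P$ under both hypotheses, and*
$$\theta_i=\frac{1+\|\mu_i\|-(1-\eta^\alpha)\mu_i\{\emptyset\}}{1+\eta^\alpha L\|\mu_i\|+(1-\eta^\alpha)\int|S|\,d\mu_i}.\tag{A.5}$$
*In particular, $|\theta_1-\theta_0|\ge\frac12(1-\eta^\alpha)d_0-d_1$.*

*Proof.* At arguments above $u_*$, the finite-dimensional distribution functions of $X$ are those of a max-stable process with index $\alpha$. So $X$ is regularly varying.

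The variables $(X_t)_{t\le0}$ and $(X_t)_{t>r}$ become independent if we delete the storms whose windows meet both time ranges. For $r\ge L$ there are no such storms. For $r<L$ one exists with probability at most $L\|\bar\mu\|\le\psi(r)$. Hence $\beta_r\le3\psi(r)$.

Fix $u\ge1$ and put $x=u^{-\alpha}$. Represent each $Z_t$ as the maximum of a Poisson process of one-point storms. The non-empty sets $s+E$ on which individual storms exceed $u$ then form a Poisson process with intensity $x\,Q_u(dE)$ for each $s$. Here $Q_u$ is the sum of $\delta_{\{0\}}$ and a measure of mass at most $\|\bar\mu\|$. Consequently,
$$P\{X_1,\dots,X_r\le u\}=e^{-x\ell_r},\qquad \ell_r=\int\big|\{1,\dots,r\}-E\big|\,Q_u(dE).$$
We have $1\le\ell_1\le2$ and $\ell_r\le2r$. The difference $\ell_{r+1}-\ell_r-\|Q_u\|$ lies in $[0,L\|\bar\mu\|]$ and vanishes for $r\ge L$. With absolute constants, it follows that $u^\alpha v(u)=\ell_1+O(x)$ and
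$$P\Big(\max_{1\le t\le r}X_t\le u\,\Big|\,X_0>u\Big)=\frac{e^{-x\ell_r}-e^{-x\ell_{r+1}}}{1-e^{-x\ell_1}}=\frac{\|Q_u\|}{\ell_1}+O\big(rx+\psi(r)\big).$$

If $i=0$ or $u\ge u_*$, then $\|Q_u\|$ and $\ell_1$ are the numerator and the denominator in (A.5). Letting $u\to\infty$ and then $r\to\infty$ proves (A.5).

Now let $i=1$ and $u<u_*$. For $y\in\{\eta,1\}$, the heights $H>u_*$ with $yH>u$ have intensity $x\min\{y^\alpha,(u/u_*)^\alpha\}$. Hence $\|Q_u\|$ and $\ell_1$ differ from their values under hypothesis 0 by at most $d_0+d_1$. The same holds for their values at $u_*$. Since $d_0+d_1\le u^{-\alpha\rho}$, conditions (RV) and (BI) follow.

For (CS), bound $N_r$ by the total size $N^*$ of all exceedance sets which meet $\{1,\dots,r\}$. At most $rL$ windows meet this block. So $N^*$ is compound Poisson with a Lévy measure $\nu$ which satisfies
$$y:=\int j^2\tau^j\,d\nu\le(\tau+1)rx.$$
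For $rx\le1$ we conclude that
$$E[N^{*2}\tau^{N^*}]=e^{\int(\tau^j-1)d\nu}\Big(y+\Big(\int j\tau^jd\nu\Big)^2\Big)\le e^y(y+y^2)\le B_0\,rx .$$

The last assertion follows from (A.5), because the denominators lie in $[1,2]$ and $\theta_i\le1$. ∎

We also use that the Kullback–Leibler divergence between Poisson processes with intensities $\nu_1$ and $\nu_0$ is at most
$$\chi^2(\nu_1,\nu_0):=\int(d\nu_1/d\nu_0-1)^2\,d\nu_0 .$$
By the Cauchy–Schwarz inequality, $\chi^2$ does not increase under Markov kernels.

*Proof of part (ii).* Take $L=2$, $\eta=0$, $k=n^{2\rho/(2\rho+1)}$ and $u_*=(n/k)^{1/\alpha}$. Let $\mu_0=w\delta_{\{0,1\}}$ and $\mu_1=(1+k^{-1/2})\mu_0$. For a small constant $w>0$, (A.4) holds, and (A.5) gives $|\theta_1-\theta_0|\ge wk^{-1/2}/4$.

The divergence between the two laws of the storms which meet $\{1,\dots,n\}$ is at most $(n+1)u_*^{-\alpha}w/k\le2w$. Pinsker's inequality and (A.3) prove the claim. ∎

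*Proof of part (iii).* By (ii), we may assume $p(1+\tau)<1$. Choose $p'>p$ and $\tau'>\tau$ with $p'(1+\tau')<1$. Primes mark quantities computed from $(p',\tau')$, and $h$ is now the Möbius map for these parameters. With $c'$ from (LD), put $\eta=0$ and
$$k=n^{\rho/(\rho+\gamma')},\qquad u_*=(n/k)^{1/\alpha},\qquad L=\lceil2(\log n)/c'\rceil,\qquad w=\psi(L)/L^2 .$$
Since $a<1$, we have $w=n^{-o(1)}$.

Let $m=\lceil(\log k)/(2A_1')\rceil$ and $G(z)=h(z)^m=\sum_{j\ge0}c_jz^j$. The coefficients are real. Lemma A.1 and Cauchy's estimate give
$$|c_j|\le\tau'^{-j},\qquad \max_{D_1'}|G|\le k^{-1/2},\qquad e^{-A_0'}k^{-\gamma'}\le|G(0)|\le k^{-\gamma'}.$$
Define non-negative measures on $\mathbb N_0$ by
$$\nu_0(j)=w\tau'^{-j},\qquad \nu_1(j)=w(\tau'^{-j}+c_j).$$
To obtain $\mu_i$, draw $j$ from $\nu_i$, draw $j$ points uniformly with replacement from $\mathbb L$, and let $S$ be the set of drawn points. Scattering the points in this way ensures that the known positions of the gaps reveal little about $j$.

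*Separation.* Given $j$, the expected size of $S$ is $L(1-(1-1/L)^j)$. For large $n$, both $1$ and $1-1/L$ lie in $D_1'$. Hence
$$d_0=w|G(0)|,\qquad d_1=wL\big(|G(1)|+|G(1)-G(1-1/L)|\big)\le3wLk^{-1/2}.$$
Since $\tau<\tau'$, $\gamma'<1/2$ and $k^{-\gamma'}=u_*^{-\alpha\rho}$, condition (A.4) holds for large $n$. Lemma A.3 gives
$$|\theta_1-\theta_0|\ge cwk^{-\gamma'}=n^{-\kappa'-o(1)}.$$

*Closeness of the laws.* Reveal $M$, $Z$ and all storms with $H\le u_*$. These have the same law under both hypotheses. For each storm with $H>u_*$ and $2-L\le s\le n$, reveal $(s,H)$ and the list of those drawn points which fall on recorded times. The data are a function of this information.

Given $M$, let $p_s$ be the proportion of recorded times in $s+\mathbb L$. The length of the list is a binomial thinning of $j$ with retention probability $p_s$. Given $s$ and this length, the height and the listed points have the same law under both hypotheses.

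Write $\mathcal K_y$ for the thinning kernel with retention probability $y$. Then the conditional divergence is at most
$$u_*^{-\alpha}\sum_{s=2-L}^n\chi^2(\nu_1\mathcal K_{p_s},\nu_0\mathcal K_{p_s}).\tag{A.6}$$
By (LD), all these $p_s$ are at most $p'$, except on an event of probability at most $(n+L)n^{-2}$. In that case $\mathcal K_{p_s}=\mathcal K_{p'}\mathcal K_{p_s/p'}$, so each summand is at most $\chi^2(\nu_1\mathcal K_{p'},\nu_0\mathcal K_{p'})$.

The generating function of $\nu_0\mathcal K_{p'}$ is $w\tau'/(\tau'-q'-p'z)$. Hence
$$\nu_0\mathcal K_{p'}(l)\ge w\Big(\frac{p'}{\tau'-q'}\Big)^l.$$
The generating function of $(\nu_1-\nu_0)\mathcal K_{p'}$ is $wG(q'+p'z)$. Parseval's identity on the circle $|z|^2=(\tau'-q')/p'$ now gives
$$\chi^2(\nu_1\mathcal K_{p'},\nu_0\mathcal K_{p'})\le\frac w{2\pi}\int_0^{2\pi}\big|G(q'+R'e^{it})\big|^2dt\le\frac wk .$$
So (A.6) is at most $2w$, and the total variation distance tends to 0.

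By (A.3), $\mathcal R_n\ge n^{-\kappa'-o(1)}$. Let $(p',\tau')\to(p,\tau)$ and use the continuity of $\gamma$. ∎

The final assertion of Theorem 2.2 follows because $\kappa$ is strictly increasing in $\gamma$, and $\gamma=1/2$ if and only if $p(1+\tau)\ge1$.

### A.3. Proof of Theorem 2.3

Both lower bounds use the classical fact that the parity of a random set is invisible from any proper subset of its ground set.

Take $u_*=1$ and $w=\psi(L)/(2L^3\tau^L)$. Let $\mu_0$ put mass $w2^{1-L}$ on each subset of $\mathbb L$ of even size, and let $\mu_1$ do the same for odd size. Then $d_0=w2^{1-L}$ and $d_1=0$, and (A.4) holds for every $\eta$. By Lemma A.3,
$$|\theta_1-\theta_0|\ge(1-\eta^\alpha)\,w\,2^{-L}\ge(1-\eta^\alpha)\,e^{-CL}.\tag{A.7}$$
Since $\|\mu_0\|=\|\mu_1\|$, the pairs $(s,H)$ have the same law under both hypotheses. For every proper subset $O$ of $\mathbb L$, the set $S\cap O$ is uniformly distributed on the subsets of $O$ under both hypotheses. This gives the following property for every mask $M$ which is independent of $Z$ and the storms.

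**(P)** *Condition on a value of $M$ for which no window meeting the observation period is completely recorded. Then $Z$, the pairs $(s,H)$ and the recorded values of $X$ have the same joint law under both hypotheses.*

*Proof of part (i).* Take $\eta=0$ and apply (P) and (A.7), with $\mathbb Z$ as the observation period. ∎

For the bound in Remark 2.2, take $\eta=0$ and $L=\lceil2\log n/\log(1/p)\rceil$. A completely recorded window then occurs with probability at most $(n+L)p^L\to0$. So (P), (A.3) and (A.7) apply.

*Proof of the lower bound in part (ii).* Let $f$ be the density of $\log\epsilon_0$. Put
$$\lambda=\sqrt{\log n},\qquad \delta=e^{-\lambda},\qquad \eta=e^{-\delta},\qquad L=\lceil2\lambda\rceil .$$
Let $\bar X$ be the series obtained by replacing every $S$ with $\mathbb L$. It is a function of $Z$ and the pairs $(s,H)$, and
$$y_t:=\log\bar X_t-\log X_t\in[0,\delta].$$
Given $Z$ and the storms, the variables $\log\tilde X_t-\log\bar X_t$ are independent with densities $f(\cdot+y_t)$.

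All these densities dominate $f_\delta(x)=\inf_{0\le y\le\delta}f(x+y)$. The difference $f(x)-f_\delta(x)$ is at most the variation of $f$ on $[x,x+\delta]$. Integrating over $x$ gives
$$p_\delta:=1-\int f_\delta\le C\delta .$$

We may therefore generate the data as follows. Draw i.i.d. Bernoulli($p_\delta$) variables $M_t$. If $M_t=0$, draw $\log\tilde X_t-\log\bar X_t$ from the density $f_\delta/(1-p_\delta)$. If $M_t=1$, draw it from $(f(\cdot+y_t)-f_\delta)/p_\delta$. This procedure uses $X_t$ only when $M_t=1$.

By (P), the two laws of the data have total variation distance at most
$$(n+L)\,p_\delta^L\le(n+L)(Ce^{-\lambda})^{2\lambda}\to0 .$$
By (A.7), $|\theta_1-\theta_0|\ge(1-e^{-\alpha\delta})e^{-CL}\ge e^{-C\lambda}$. The claim follows from (A.3). ∎

*Proof of the upper bound in part (ii).* We use a deconvolution kernel in the manner of Stefanski and Carroll (1990). For a small constant $c_0>0$, put
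$$\lambda=c_0\sqrt{\log n},\qquad \delta=u^{-\alpha\rho}=e^{-\lambda},\qquad r=\lceil\lambda/b\rceil .$$
Choose a smooth function $g:\mathbb R\to[0,1]$ which equals 1 on $[\log u+\delta,2\log u]$, vanishes outside $[\log u,2\log u+\delta]$, and has $j$-th derivative $O(\delta^{-j})$ for each $j$. Its Fourier transform $\hat g(y)=\int e^{iyx}g(x)\,dx$ satisfies $|\hat g(y)|\le C_j\lambda\min\{1,(\delta|y|)^{-j}\}$. Define
$$g^*(x)=\frac1{2\pi}\int\frac{e^{-iyx}\,\hat g(y)}{Ee^{-iy\log\epsilon_0}}\,dy,\qquad g^*(-\infty)=g(-\infty)=0 .$$
Then $Eg^*(x+\log\epsilon_0)=g(x)$ and $\|g^*\|_\infty\le C\lambda\delta^{-s-1}\le e^{C\lambda}$.

For $j\in\{0,r\}$ put
$$\hat Q_j=\frac1{n-r}\sum_{t=1}^{n-r}g^*(\log\|\tilde X_t\|)\prod_{l=1}^j\big(1-g^*(\log\|\tilde X_{t+l}\|)\big).$$
Conditioning on $X$ shows that $E\hat Q_j$ is the expectation of the same product with $g$ and $X$ in place of $g^*$ and $\tilde X$. By (RV), it differs from $P\{\|X_0\|>u,\ \|X_l\|\le u\text{ for }1\le l\le j\}$ by at most
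$$(r+1)\big(v(u)-v(ue^\delta)+v(u^2)\big)\le C\lambda e^{-\lambda}v(u).$$
Together with (BI), this gives
$$E\hat Q_0=v(u)\big(1+O(\lambda e^{-\lambda})\big),\qquad E\hat Q_r=v(u)\big(\theta+O(\lambda e^{-\lambda})\big).$$

The mixing coefficients of $\tilde X$ are at most those of $X$, and hence summable. The summands of $\hat Q_j$ are bounded by $e^{C\lambda^2}$, where $C$ does not depend on $c_0$. Thus
$$\operatorname{Var}\hat Q_j\le Cr\,e^{2C\lambda^2}/n\le n^{-1/2}$$
for large $n$, provided $c_0$ is small enough.

As in (A.2), the ratio $\hat Q_r/\hat Q_0$, truncated to $[0,1]$, has risk at most
$$C\big(\lambda e^{-\lambda}+n^{-1/4}u^\alpha\big)\le\exp\big(-c\sqrt{\log n}\big).\qquad ∎$$
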